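\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Gaussian perturbations of Jordan matrices]{A short proof of the Feldheim--Paquette--Zeitouni theorem on Gaussian perturbations of Jordan matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feldheim, Paquette and Zeitouni showed that the eigenvalues of a matrix in Jordan form, perturbed by polynomially small Gaussian noise, equidistribute on circles whose radii depend on the size of the noise. We give a short elementary proof. It removes their two structural hypotheses on the Jordan blocks and gives a rate of convergence. A diagonal change of basis reduces the theorem to a lower bound on the expected sum of the squared moduli of the eigenvalues. That bound follows by adding the noise one row at a time.
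\end{abstract}

\maketitle

\section{Introduction}

Let $T_n$ be the $n\times n$ matrix with ones on the superdiagonal and zeros elsewhere. Fix $\gamma>1/2$ and consider the $N\times N$ matrices
\[
M=\bigoplus_{i=1}^{\ell}(c_iI+T_{n_i}),\qquad X=M+N^{-\gamma}G,
\]
where $G$ has independent standard real Gaussian entries. The number of blocks $\ell$, the sizes $n_i\ge1$ and the eigenvalues $c_i\in\C$ may all depend on $N$. Write $L_A$ for the empirical probability measure of the eigenvalues of a matrix $A$, and $m_{c,r}$ for the uniform probability measure on the circle with centre $c$ and radius $r$. Put
\[
\eta=N^{1/2-\gamma},\qquad r_i=\eta^{1/n_i},\qquad
\mu_N=\sum_{i=1}^{\ell}\frac{n_i}{N}\,m_{c_i,r_i}.
\]

\subsection*{Previous results}
The main theorem of Feldheim, Paquette and Zeitouni \cite[Theorem~1.4]{FPZ}, who write $n_i=a_i\log N$, is the following. Suppose that the $\mu_N$ are supported in a fixed compact set and converge weakly to $\mu$. Then $L_X\to\mu$ weakly in probability, provided that
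\begin{enumerate}
\item[(H1)] $\ell=o(N)$, and
\item[(H2)] there is $\varepsilon\in(0,2\gamma-1)$ such that, for almost every $z\in\C$ and all sufficiently large $N$,
\[
\max_i\,\min\bigl(n_i,\ |1-|z-c_i|^2|^{-1}\bigr)<N^{2\gamma-1-\varepsilon}.
\]
\end{enumerate}
Hypothesis (H2) is automatic when $\gamma>1$. Their proof bounds $|\det(X-z)|$ from both sides with high probability. The upper bound uses an expansion in minors and a union bound over all minors of $G$. The lower bound uses a variance computation, which is where (H2) enters, and a Schur complement.

A single block had been treated in \cite{DH,GWZ}. Wood \cite{Wood} treated general i.i.d.\ noise, with $\gamma>2$ in our normalization, for nilpotent blocks of a common size much smaller or much larger than $\log N$.

Two later theorems express $\log|\det(X-z)|$ through the singular values of $M-z$, for general $M$. That of Basak, Paquette and Zeitouni \cite[Theorem~2.1]{BPZ} streamlines the variance and Schur complement argument, but relies on the unitary invariance of complex Gaussian noise. That of Vogel and Zeitouni \cite{VZ} has a short proof by a Grushin problem and allows real noise. However, it takes a least singular value estimate as input, and it requires $M-z$ to have only $o(N/\log N)$ small singular values. This excludes the central case of \cite{FPZ}, in which the blocks have size of order $\log N$ and the limit depends on $\gamma$.

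\subsection*{What is new}
Let $W_2$ be the quadratic Wasserstein distance: $W_2(\nu,\nu')^2$ is the infimum of $\E|\xi-\xi'|^2$ over all couplings of $\xi\sim\nu$ and $\xi'\sim\nu'$.

\begin{theorem}\label{main}
Let $\gamma>1/2$, $R\ge1$ and $N\ge2$. If $\mu_N$ is supported in the disc $\{|z|\le R\}$, then
\[
\E\,W_2(L_X,\mu_N)^2\le\frac{C}{\sqrt{\log N}},
\]
where $C$ depends only on $\gamma$ and $R$. Consequently, if the $\mu_N$ are supported in a fixed compact set and converge weakly to $\mu$, then $L_X\to\mu$ weakly in probability.
\end{theorem}

The second assertion follows from the first by Markov's inequality, because $W_2$ dominates the bounded Lipschitz metric, which metrizes weak convergence. It is the theorem of \cite{FPZ} with both (H1) and (H2) removed. Whether they can be removed was raised in \cite[Section~1]{FPZ}. To my knowledge their removal and the rate are new. I do not claim that the rate is sharp.

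The main contribution is the proof. We conjugate $X$ to a matrix that is close to a normal matrix with the desired spectrum. It then suffices to bound one number, $\E\sum_j|\lambda_j(X)|^2$, from below, and for this a lower bound on the \emph{mean} of $\log|\det(X-z)|$ is enough. We need no matching upper bound on the determinant, no variance or concentration estimate, no estimate on singular values, and no convergence theorem for logarithmic potentials. Blocks of all sizes are handled in the same way.

\subsection*{Tools and credits}
Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm. Besides basic linear algebra and the mean value inequality for subharmonic functions, we use two classical facts. The first is Jensen's formula
\begin{equation}\label{jensen}
\int\log|z-x|\,dm_{c,r}(x)=\log\max(|z-c|,r).
\end{equation}
The second is the Hoffman--Wielandt inequality \cite{HW}: for normal $N\times N$ matrices $K$ and $K'$,
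\begin{equation}\label{hw}
\sqrt N\,W_2(L_K,L_{K'})\le\|K-K'\|.
\end{equation}

Several ideas below have precedents. The minor chosen in Step~3 is essentially that of \cite[Section~4]{FPZ}. Writing a determinant as a product of distances is standard; see \cite{TV,FPZ}. \'Sniady \cite{Sn} used subharmonicity to show that complex Gaussian noise does not decrease the expected log-determinant, and Lemma~\ref{row}(b) is a substitute that works for real noise. Comparing a matrix with the diagonal of its Schur form, and rescaling Jordan blocks, are familiar in deterministic perturbation theory \cite{Hen,Sun,Song}. Subharmonicity and one-row estimates also appear in recent work on other models \cite{CKMYZ,HS}. No result of these papers is used.

\section{Adding noise one row at a time}

Every logarithm below has an integrable positive part. So its integral is defined in $[-\infty,\infty)$, and Fubini's theorem applies.

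\begin{lemma}\label{row}
Let $H\subset\C^N$ be a complex subspace of codimension $d\ge1$. Let $a\in\C^N$ and $\sigma>0$, and let $g$ be a standard Gaussian vector in $\R^N$. Then
\begin{enumerate}
\item[(a)] $\E\log\dist(a+\sigma g,H)\ge\log(\sigma\sqrt d)-2$;
\item[(b)] $\E\log\dist(a+\sigma g,H)\ge\log\dist(a,H)$, provided $d\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $\sigma=1$.

(a) Let $u_1,\dots,u_d$ be an orthonormal basis of $H^\perp$, and put $\xi_k=u_k^*(a+g)$. The real and imaginary parts of $\xi_k$ are Gaussian, with variances adding up to $1$, so one of them has a density bounded by $1$. Hence $\mathbb P(|\xi_k|\le t)\le2t$, and
\[
\E\log|\xi_k|\ge-\int_0^1\mathbb P(|\xi_k|\le t)\,\frac{dt}{t}\ge-2.
\]
The claim follows because $\dist(a+g,H)^2=\sum_k|\xi_k|^2\ge d\prod_k|\xi_k|^{2/d}$.

(b) Let $P$ be the orthogonal projection onto $H^\perp$, and put $F(x)=|P(a+x)|^2=\dist(a+x,H)^2$ for $x\in\R^N$. Then $\nabla F=2\operatorname{Re}(P(a+x))$, so $|\nabla F|^2\le4F$ and $\Delta F=2\tr P=2d\ge4$. Thus, for $\varepsilon>0$,
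\[
\Delta\log(F+\varepsilon)=\frac{2d(F+\varepsilon)-|\nabla F|^2}{(F+\varepsilon)^2}\ge0.
\]
The law of $g$ is rotation invariant, so the mean value inequality gives $\E\log(F(g)+\varepsilon)\ge\log F(0)$. Let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

\begin{lemma}\label{minor}
Let $A$ be a deterministic complex $N\times N$ matrix. Let $B$ be obtained from $A$ by deleting any $q$ rows and any $q$ columns, where $1\le q\le N$ and an empty determinant is $1$. Then
\[
\E\log|\det(A+N^{-\gamma}G)|\ge\log|\det B|+q\log\eta-4\sqrt{Nq}.
\]
\end{lemma}

\begin{proof}
Write $\vol(v_1,\dots,v_k)$ for the square root of the Gram determinant of vectors in $\C^N$. It equals the distance from any one of the vectors to the span of the others, times the volume of the others. Let $a_j$ and $x_j$ be the rows of $A$ and of $A+N^{-\gamma}G$, numbered so that the first $p=N-q$ are the rows kept in $B$.

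In the list $a_1,\dots,a_p$, replace $a_j$ by $x_j$ for one $j$ at a time. At each replacement the other $p-1$ vectors are independent of $x_j$, and their span has codimension at least $q+1\ge2$. By Lemma~\ref{row}(b), applied conditionally on those vectors, the expected log-volume does not decrease. Therefore
\[
\E\log\vol(x_1,\dots,x_p)\ge\log\vol(a_1,\dots,a_p)\ge\log|\det B|,
\]
where the last inequality follows from the Cauchy--Binet formula.

Now append $x_{p+1},\dots,x_N$ one at a time, ending with the volume $|\det(A+N^{-\gamma}G)|$. Each new row is independent of the earlier ones, whose span has codimension at least $q,q-1,\dots,1$ in turn. By Lemma~\ref{row}(a), the total change in the expected log-volume is at least
\[
\sum_{d=1}^q\bigl(\log(N^{-\gamma}\sqrt d)-2\bigr)
=q\log\eta-\sum_{d=1}^q\bigl(2+\log\sqrt{N/d}\bigr)
\ge q\log\eta-4\sqrt{Nq}.
\]
Here we used $2+\log t\le2t$ for $t\ge1$, and $\sum_{d\le q}d^{-1/2}\le2\sqrt q$.
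\end{proof}

\section{Proof of Theorem \ref{main}}

Constants $C$ depend only on $\gamma$ and $R$. Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $X$, and put
\[
V=N\int|x|^2\,d\mu_N(x)=\sum_in_i(|c_i|^2+r_i^2),
\qquad
S=\sum_i\sum_{j=1}^{n_i}r_i^{2j-1}.
\]
Since $0<r_i<1$, we have $\sum_ir_i^2\le S\le N$. Summing the geometric series and using $\sinh t\ge t$ for $t\ge0$ gives
\begin{equation}\label{S}
S\le\sum_i\frac1{r_i^{-1}-r_i}\le\sum_i\frac1{2\log(1/r_i)}=\frac{N}{(2\gamma-1)\log N}.
\end{equation}

\subsection*{Step 1: a basis in which $X$ is nearly normal}
Let
\[
D=\bigoplus_i\diag\bigl(r_i^{1/2},r_i^{3/2},\dots,r_i^{n_i-1/2}\bigr),
\qquad
Y=D^{-1}XD=\bigoplus_i(c_iI+r_iT_{n_i})+N^{-\gamma}D^{-1}GD.
\]
Then $\|D\|^2=S$. Since $r_i^{n_i}=\eta$, each block of $\eta D^{-1}$ has the same diagonal entries as the corresponding block of $D$, in reverse order. So $\|D^{-1}\|^2=S/\eta^2$, and
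\[
\E\|N^{-\gamma}D^{-1}GD\|^2=N^{-2\gamma}\|D^{-1}\|^2\|D\|^2=S^2/N\le S.
\]
Let $Z_n$ be the cyclic permutation matrix obtained by adding $1$ to the bottom left entry of $T_n$. The matrix $K=\bigoplus_i(c_iI+r_iZ_{n_i})$ is normal. As the noise has mean zero,
\begin{equation}\label{Y}
\E\|Y\|^2\le V+S,\qquad \E\|Y-K\|^2\le\sum_ir_i^2+S\le2S.
\end{equation}
The eigenvalues of the $i$th block of $K$ are $n_i$ equally spaced points on the $i$th circle. Sending each point of that circle to the nearest of them moves it by at most $\pi r_i/n_i$. Hence
\begin{equation}\label{K}
N\,W_2(L_K,\mu_N)^2\le\sum_in_i(\pi r_i/n_i)^2\le\pi^2S.
\end{equation}

\subsection*{Step 2: reduction to the second moment}
Write $Y$ in Schur form as $Y=Q(\Lambda+\Gamma)Q^*$, with $Q$ unitary, $\Lambda$ diagonal and $\Gamma$ strictly upper triangular. The normal matrix $K'=Q\Lambda Q^*$ has the same eigenvalues as $X$, and
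\[
\|K'-Y\|^2=\|\Gamma\|^2=\|Y\|^2-\sum_j|\lambda_j|^2.
\]
By \eqref{hw}, \eqref{K} and the triangle inequality,
\[
\sqrt N\,W_2(L_X,\mu_N)\le\|K'-Y\|+\|Y-K\|+\pi\sqrt S.
\]
Square, use $(x+y+z)^2\le3(x^2+y^2+z^2)$, and take expectations. By \eqref{Y},
\begin{equation}\label{reduction}
N\,\E\,W_2(L_X,\mu_N)^2\le3\Bigl(V-\E\sum_j|\lambda_j|^2\Bigr)+39S.
\end{equation}
It remains to bound $\E\sum_j|\lambda_j|^2$ from below.

\subsection*{Step 3: the determinant}
By \eqref{jensen},
\[
U(z):=N\int\log|z-x|\,d\mu_N(x)=\sum_i\log\max(|z-c_i|^{n_i},\eta).
\]
Let $q(z)$ be the number of blocks with $|z-c_i|<r_i$, that is, with $|z-c_i|^{n_i}<\eta$. We claim that
\begin{equation}\label{det}
\E\log|\det(X-z)|\ge U(z)-4\sqrt{Nq(z)}-C\sqrt N\qquad\text{for }|z|\le R.
\end{equation}
Suppose that $q(z)\ge1$. In $M-z$, delete the last row and the first column of each of these $q(z)$ blocks. What remains of such a block is triangular with ones on the diagonal, or empty. The resulting matrix $B$ therefore satisfies
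\[
\log|\det B|+q(z)\log\eta=U(z),
\]
and Lemma~\ref{minor} gives \eqref{det}.

If $q(z)=0$, delete the last row and the last column of $M-z$. Then
\[
\log|\det B|=U(z)-\log|z-c_\ell|\ge U(z)-\log(2R).
\]
Lemma~\ref{minor} with $q=1$ gives \eqref{det}, because $\log(2R/\eta)+4\sqrt N\le C\sqrt N$.

\subsection*{Step 4: integration over the disc}
Let $d^2z$ denote area measure. By polar coordinates and \eqref{jensen},
\[
\psi(x):=\frac2\pi\int_{|z|\le R}\log\frac{|z-x|}{|z|}\,d^2z
=4\int_0^{\min(R,|x|)}s\log\frac{|x|}{s}\,ds\le|x|^2,
\]
with equality when $|x|\le R$. In particular $N\int\psi\,d\mu_N=V$, and so
\[
V-\sum_j|\lambda_j|^2\le N\int\psi\,d\mu_N-\sum_j\psi(\lambda_j)
=\frac2\pi\int_{|z|\le R}\bigl(U(z)-\log|\det(X-z)|\bigr)\,d^2z.
\]
Since $\int q(z)\,d^2z=\pi\sum_ir_i^2\le\pi S$, the Cauchy--Schwarz inequality gives $\int_{|z|\le R}\sqrt{q(z)}\,d^2z\le\pi R\sqrt S$. Taking expectations and using \eqref{det}, we obtain
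\[
V-\E\sum_j|\lambda_j|^2\le8R\sqrt{NS}+C\sqrt N.
\]
Insert this in \eqref{reduction} and use \eqref{S}:
\[
\E\,W_2(L_X,\mu_N)^2\le24R\sqrt{\frac SN}+\frac{C}{\sqrt N}+\frac{39S}{N}\le\frac{C}{\sqrt{\log N}}.
\]
This proves Theorem~\ref{main}.\qed

\begin{remark}
The theorem also holds for standard complex Gaussian entries. The only change is in the proof of Lemma~\ref{row}(b), where $x$ now ranges over $\C^N=\R^{2N}$, so that $|\nabla F|^2=4F$ and $\Delta F=4d$.
\end{remark}

\end{document}
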